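\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\diam{{\rm diam\,}}
\def\dist{{\rm dist\,}}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newenvironment{Proof}[1][Proof]
{\par\medskip\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Tangent sets of self-affine sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandt and K\"aenm\"aki conjectured that a plane self-affine set looks like a
family of parallel lines near its typical points, even if the maps involve
rotations and the pieces overlap heavily. We consider sets whose projections
have interior points, and Bernoulli measures with distinct Lyapunov exponents.
If the matrices have no invariant open cone, for instance if one of them is a
multiple of an irrational rotation, we prove that at almost every point all
tangent sets are unions of parallel lines. No separation condition is needed.
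The same holds for overlapping carpets with a common dominant direction and,
along a set of scales of density one, for all strongly irreducible systems.
For arbitrary matrices the statement about all tangent sets is false. Using
dependent percolation, we construct a carpet which has, at almost every point,
a tangent set that is not a union of parallel lines.
\end{abstract}
\maketitle

\section{Introduction}
Under magnification, the pieces of a self-affine set become longer and thinner
until they look like lines. Bandt and K\"aenm\"aki \cite{BK} made this precise
for carpets built from disjoint flat rectangles: under a projection condition,
at almost every point for certain Bernoulli measures, each tangent set is the
product of an interval and a Cantor set. They conjectured that this fibre
structure remains typical when rotations and heavy overlaps are admitted.

The strongest result in this direction that we know is due to K\"aenm\"aki,
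Koivusalo and Rossi \cite{KKR}. It allows general matrices and all Bernoulli
measures with distinct Lyapunov exponents, but it requires disjoint pieces. It
also leaves a second alternative, in which the tangent set is a segment that may
end inside the window. Tangents of carpets were studied further in
\cite{AH,KOR}. The scenery of self-affine measures, and weak tangents, where the
base point may move, were related to slices in \cite{Ke,BKR,BKY,AR}. For
dominated systems, Rossi \cite{Ro} and Anttila and Rutar \cite{AR} obtained
results on weak tangents which allow overlaps. These do not say that all tangent
sets at a typical point are fibred.

Overlaps cause a real difficulty. A small window then shows many pieces which
have nothing to do with the address of its center. They need not be thin or
parallel, and their ends may be everywhere. We show that the fibre structure
nevertheless survives when the matrices rotate enough, and that it can be
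destroyed when they do not.\smallskip

\emph{Basic definitions.} Let $J$ be a finite set, and let $f_j(z)=A_jz+b_j$,
$j\in J$, be invertible affine contractions of $\R^2$ with attractor
$E=\bigcup_j f_j(E)$. For a word $u=j_1\dots j_n$ we write
$f_u=f_{j_1}\circ\dots\circ f_{j_n}$ and $A_u=A_{j_1}\cdots A_{j_n}$, and we
call $E_u=f_u(E)$ a piece. The first $n$ letters of $\omega\in J^\infty$ form
the word $\omega|n$. The shift is denoted by $\sigma$, the set of sequences
beginning with $u$ by $[u]$, and the address map by $\pi:J^\infty\to E$.

An \emph{open cone} is an open set of lines through $0$ which is neither empty
nor the set of all lines. A set of lines is \emph{invariant} if each $A_j$ maps
it into itself. The system is \emph{strongly irreducible} if no finite nonempty
set of lines is invariant. A system without invariant open cone is strongly
irreducible. There is no invariant open cone as soon as one product $A_u$ is
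conjugate to a multiple of an irrational rotation.

For a unit vector $v$, the projection along $v$ is $\Pi_v(z)=\det(v,z)$. We say
that $E$ has \emph{thick projections} if $\Pi_v(E)$ has an interior point for
every $v$. For a strongly irreducible system this is automatic unless $E$ is
totally disconnected. It is preserved when further maps are added to a system.
Some projection hypothesis is needed even for disjoint pieces, see \cite{KKR}.
\smallskip

\emph{Tangent sets.} Closed sets $F_i$ converge to $T$ if every point of $T$ is
a limit of points $z_i\in F_i$, and every accumulation point of such a sequence
lies in $T$. The closed sets containing $0$ form a compact metrizable space. A
\emph{tangent set} of $E$ at $x$ is a limit of sets $(E-x)/t_i$ with
$t_i\to0$. Each of the bounded tangent sets in \cite{BK,KKR} coincides with one
of these in the interior of the window. Given a line $L$ through $0$, we call $T$
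\emph{fibred along $L$} if $T+L=T$. After a rotation this means
$T=\R\times C$ with a closed set $C$. With overlaps, $C$ need not be a Cantor
set.\smallskip

\emph{Bernoulli measures.} Let $\nu$ be the Bernoulli measure on $J^\infty$
with arbitrary weights $p_j>0$. For almost every $\omega$ the singular values of
$A_{\omega|n}$ are $e^{-\chi_1n+o(n)}$ and $e^{-\chi_2n+o(n)}$, where
$0<\chi_1\le\chi_2$ are the Lyapunov exponents. For a strongly irreducible
system, Furstenberg's theorem gives $\chi_1<\chi_2$ unless the $A_j$ are
simultaneously conjugate to similarities \cite{BL}. If $\chi_1<\chi_2$,
Oseledets' theorem provides lines $L(\omega)=A_{\omega_1}L(\sigma\omega)$ such
that for almost every $\omega$ and all $z\ne0$
\begin{equation}\label{osel}
\lim_{n\to\infty}\frac1n\log|A_{\omega|n}^{-1}z|=
\begin{cases}\chi_1&\text{if }z\in L(\omega),\\ \chi_2&\text{otherwise.}\end{cases}
\end{equation}
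Our main result makes no assumption on the position of the pieces.

\begin{Thm}\label{main}
Suppose that there is no invariant open cone, that $E$ has thick projections,
and that $\chi_1<\chi_2$. Then for $\nu$ almost every $\omega$, all tangent sets
of $E$ at $\pi(\omega)$ are fibred along $L(\omega)$. Up to isometries of its
members, the family of tangent sets is the same for almost all $\omega$.
\end{Thm}

The last assertion is an analogue of the uniformly scaling scenery in
\cite[Theorem 2]{BK}. When invariant cones are admitted, we still obtain fibres
at most scales. A set $\Theta\subset(0,1)$ has \emph{density} $d$ if
$\frac1{|\log s|}\int_{\Theta\cap(s,1)}\frac{dt}t\to d$ for $s\to0$.

\begin{Thm}\label{scales}
Suppose that the system is strongly irreducible, that $E$ has thick projections,
and that $\chi_1<\chi_2$. Then for $\nu$ almost every $\omega$ there is a set
$\Theta$ of density one such that all tangent sets at $\pi(\omega)$ obtained
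with $t_i\in\Theta$ are fibred along $L(\omega)$.
\end{Thm}

In the settings of \cite{BK} and \cite{KKR}, one direction of projection is
enough. We call a unit vector $v$ \emph{good} if there is $c>0$ such that
$\Pi_v(E_w)$ contains an interval of length $c\|\Pi_vA_w\|$ for every word $w$.
The \emph{strong open set condition} requires an open set $O$ meeting $E$ such
that the $f_j(O)$ are disjoint subsets of $O$.

\begin{Thm}\label{flat}
Assume one of the following conditions.
\begin{enumerate}
\item[(a)] $A_j=\left(\begin{smallmatrix}r_j&c_j\\0&s_j\end{smallmatrix}\right)$
with $|s_j|<|r_j|$ for all $j$, and some non-horizontal $v$ is good.
\item[(b)] The strong open set condition holds, $\chi_1<\chi_2$, and there is a
good $v$ with $\nu\{\omega\,|\,v\notin L(\omega)\}>0$.
\end{enumerate}
Then for $\nu$ almost every $\omega$, all tangent sets at $\pi(\omega)$ are
fibred along $L(\omega)$.
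\end{Thm}

For diagonal matrices, the vertical direction is good whenever the projection of
$E$ onto the horizontal axis has an interior point. So (a) gives the product
structure of \cite[Theorem 1]{BK} for arbitrary overlaps and arbitrary weights.
Case (b) includes the setting of \cite{KKR}, and shows that segments with an
endpoint do not occur there.

One would like to have a single theorem for all matrices, with thick projections
and $\chi_1<\chi_2$ as the only assumptions. No such theorem exists.

\begin{Thm}\label{example}
There are a system with diagonal matrices and a Bernoulli measure $\nu$ with
$\chi_1<\chi_2$ such that $E\subset[0,1]^2$ contains a horizontal and a vertical
segment of length one, and the following holds for $\nu$ almost every $\omega$.
Every tangent set at $\pi(\omega)$ contains both coordinate axes, and some
tangent set at $\pi(\omega)$ is disjoint from $(0,1)^2$.
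\end{Thm}

In this example all directions are good, and the tangent set with the hole is
not fibred along any line. Thus the cone condition cannot be dropped from
Theorem \ref{main}, and the inequalities $|s_j|<|r_j|$ in Theorem \ref{flat}
cannot be replaced by their average. One question is left open: for overlapping
strongly irreducible systems with an invariant open cone, we do not know whether
exceptional scales really occur in Theorem \ref{scales}.

Theorems \ref{main} and \ref{scales} are proved in Sections 2 and 3. As in
\cite{Ke,BKR,BKY,AR}, we look at slices in the directions of a stationary
measure. The main step, Proposition \ref{slice}, uses only the inclusions
$E_u\subset E$, and this is why overlaps do no harm. We combine it with a shift
of the base point, an idea of Preiss (cf.\ \cite[Chapter 14]{Mat}). Section 4
adapts the Borel--Cantelli argument of \cite{BK,KKR} to prove Theorem
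\ref{flat}. The example is constructed in Section 5 with the help of a theorem
of Basu and Sly \cite{BS}.

\section{Structure of tangent sets}
Let $\Delta=\diam E$ and $p_*=\min p_j$, and choose $0<s_*\le r^*<1$ with
$s_*|z|\le|A_jz|\le r^*|z|$ for all $j$ and $z$. For a unit vector $v$ and a word
$u$ put
\[ \rho_u=\frac1{|A_u^{-1}v|},\qquad v_u=\rho_uA_u^{-1}v,\qquad
\lambda_u=\|\Pi_vA_u\|. \]
Then $A_uv_u=\rho_uv$, $\Pi_vA_u=\pm\lambda_u\Pi_{v_u}$ and
$\lambda_u\rho_u=|\det A_u|$. Both $\rho_{uj}/\rho_u$ and
$\lambda_{uj}/\lambda_u$ lie in $[s_*,r^*]$. When $\omega$ is given, we write
$x=\pi(\omega)$, $L=L(\omega)$, and $\rho_n,\lambda_n$ for
$\rho_{\omega|n},\lambda_{\omega|n}$.

For a unit vector $g\in L$, (\ref{osel}) gives
\[ |\det(g,A_{\omega|n}z)|=|\det A_{\omega|n}|\,|\det(A_{\omega|n}^{-1}g,z)|
\le e^{-\chi_2n+o(n)}|z|. \]
Hence every accumulation point of the matrices $A_{\omega|n}/\|A_{\omega|n}\|$
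has image $L$. For almost every $\omega$ and all $v\notin L$ we therefore have
\begin{equation}\label{rates}
\rho_n=e^{-\chi_2n+o(n)},\qquad \lambda_n=e^{-\chi_1n+o(n)},\qquad
\inf_n\,\lambda_n/\|A_{\omega|n}\|>0.
\end{equation}

In this section and the next we make the assumptions of Theorem \ref{scales}. By
Zorn's lemma there is a minimal nonempty closed set $X$ of unit vectors which is
invariant under $v\mapsto-v$ and the maps $v\mapsto v_j$. The lines not meeting
$X$ form an invariant open set. So $X$ is the whole circle if there is no
invariant open cone.

\begin{Prop}\label{dir}
\begin{enumerate}
\item[(i)] All $v\in X$ are good, with a common constant $c$.
\item[(ii)] There is a non-atomic probability measure $\kappa$ with support $X$
such that $S(\omega,v)=(\sigma\omega,v_{\omega_1})$ preserves $\nu\times\kappa$.
\end{enumerate}
\end{Prop}

\begin{Proof}
(i): For each interval $I$ with rational endpoints, the set of $v\in X$ with
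$I\subset\Pi_v(E)$ is closed. By Baire's theorem, one of these sets contains a
nonempty relatively open set $U\subset X$. By minimality, each $v\in X$ has a
word $w$ with $\pm v_w\in U$, and by compactness finitely many words suffice.
Since $\Pi_v(E_w)$ is a translate of $\pm\lambda_w\Pi_{v_w}(E)$, all sets
$\Pi_v(E)$ with $v\in X$ contain an interval of some fixed length $c$. The same
identity, now for an arbitrary word $w$, proves (i).

(ii): Take a symmetric stationary measure $\kappa$ for the Markov chain on $X$
which moves from $v$ to $v_j$ with probability $p_j$. Then $S$ preserves
$\nu\times\kappa$, and the support is $X$ by minimality. If there were atoms,
those of maximal mass would define a finite invariant set of lines.
\end{Proof}

In particular, $v\notin L(\omega)$ for almost all $(\omega,v)$. Let $I$ be a
compact interval. We move a short segment of direction $v$ along $L$ and record
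how long it stays in contact with the piece $E_{\omega|k}$:
\begin{multline*}
Z_{k,n}(\omega,v)=\sup\{d\ge0\,|\ x+\rho_n(z+Iv)\text{ meets }E_{\omega|k}\\
\text{for all }z\in L\text{ with }|z|<d\}.
\end{multline*}
Here $E_{\omega|0}=E$. The next statement says that a short contact with $E$
eventually forces a long contact, even with the smaller set $E_{\omega_1}$.

\begin{Prop}\label{slice}
Let $\eta,M>0$. For $\nu\times\kappa$ almost every $(\omega,v)$ and all
sufficiently large $n$,
\begin{equation}\label{impl}
Z_{0,n}\ge\eta\quad\text{implies}\quad Z_{1,n}\ge M.
\end{equation}
\end{Prop}

\begin{Proof}
Let $e_k(\omega,v)$ be the norm of $A_{\omega|k}$ on $L(\sigma^k\omega)$, divided
by $\rho_k$. Then $\log e_k$ is a Birkhoff sum of the bounded function
$\log e_1$, and $\frac1k\log e_k\to\chi_2-\chi_1$ almost everywhere by
(\ref{osel}). The map $f_{\omega|k}$ sends $E$ onto $E_{\omega|k}$, and it sends
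the segments in the definition of $Z_{0,n}\circ S^k$ onto those in the
definition of $Z_{k,n+k}$. For $k\ge1$ this gives
\begin{equation}\label{mono}
Z_{1,n+k}\ \ge\ Z_{k,n+k}\ =\ e_k\cdot(Z_{0,n}\circ S^k).
\end{equation}

We pass to the natural extension, so that $S$ becomes invertible, and denote its
measure by $\mathbb P$. Forward and backward Birkhoff averages have the same
limit almost everywhere. Thus the sets
\[ G_m=\{\zeta\,|\ e_k(S^{-k}\zeta)\ge M/\eta\ \text{ for all }k\ge m\},
\qquad m=1,2,\dots, \]
increase to a set of full measure. Let $B_n$ be the set where (\ref{impl})
fails. If $\zeta\in B_n\cap G_m$ and $k\ge m$, then
$Z_{1,n+k}(S^{-k}\zeta)\ge M$ by (\ref{mono}), so $S^{-k}\zeta\notin B_{n+k}$.
In other words, $S^n(B_n\cap G_m)$ is disjoint from $S^{n+k}(B_{n+k})$. Hence no
point lies in more than $m$ of the sets $S^n(B_n\cap G_m)$, and
\[ \sum_{n=1}^\infty\mathbb P(B_n\cap G_m)\le m. \]
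By the Borel--Cantelli lemma, almost every point of $G_m$ belongs to only
finitely many $B_n$. Since $m$ is arbitrary, we are done.
\end{Proof}

\emph{Typical addresses.} By Fubini's theorem there is a countable dense set
$V\subset X$ with the following property. For each $v\in V$ and almost every
$\omega$, we have $v\notin L(\omega)$, and Proposition \ref{slice} holds for all
rational $\eta,M$ and all $I$ with rational endpoints. For such data and
$n_0\ge1$, let $\Gamma$ be the set of addresses which satisfy (\ref{impl}) for
all $n\ge n_0$. There are countably many sets $\Gamma$.

Apply the martingale convergence theorem to the sets
$\Gamma\cap\{\omega'\,|\,L(\omega')\in U\}$, with $U$ from a countable base. For
almost every $\omega$ in such a set, its relative measure in $[\omega|N]$ tends
to one. Since $[(\omega|N)w]$ has relative measure $\nu[w]$, almost every
$\omega$ satisfies the following.
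\begin{itemize}
\item[$(*)$] If $\omega\in\Gamma$, if $U$ is a neighborhood of $L(\omega)$ and
$w$ is a word, then for all large $N$ there is
$\omega'\in\Gamma\cap[(\omega|N)w]$ with $L(\omega')\in U$.
\end{itemize}
We call $\omega$ \emph{typical} if it has all these properties, as well as
(\ref{osel}) and (\ref{rates}).\smallskip

\emph{Accessible points.} Let $\omega$ be typical and $t_i\to0$. A point $y$ is
\emph{accessible} if there are $q\in E$ and integers $N_i$ such that
\[ \sup_i\,\|A_{\omega|N_i}\|/t_i<\infty\qquad\text{and}\qquad
y=\lim_{i\to\infty}\,(f_{\omega|N_i}(q)-x)/t_i. \]
Accessible points lie in $L$, and they stay accessible along subsequences.

\begin{Prop}\label{fibre}
Let $\omega$ be typical, and let $(E-x)/t_i\to T$ and
$(E_{\omega_1}-x)/t_i\to T'$ with $t_i\to0$. Let $Y\subset L$ be an open segment
of accessible points, and let $v,v'\in V$ be non-parallel. If $z_0\in T$ lies in
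both strips $Y+\R v$ and $Y+\R v'$, then $z_0+L\subset T'$.
\end{Prop}

\begin{Proof}
\emph{A short contact.} Let $\varepsilon_0>0$ be small. Choose words $w_i$ with
$s_*\varepsilon_0\le\|A_{w_i}\|/t_i\le\varepsilon_0$ such that the sets
$P_i=(E_{w_i}-x)/t_i$ contain points converging to $z_0$. For large $i$ they lie
within distance $2\Delta\varepsilon_0$ of $z_0$, hence in both strips. The
maximum of $\|\Pi_vA\|$ and $\|\Pi_{v'}A\|$ is at least a fixed multiple of
$\|A\|$. We pass to a subsequence and interchange $v$ and $v'$ if necessary.
By Proposition \ref{dir} (i), we may then assume that all $\Pi_v(P_i)$ contain a
fixed open interval. This interval contains $\Pi_v(y)$ for some $y\in Y$.

Define $h$ by $z_0\in L+hv$. We have found $\delta>0$ such that
\begin{equation}\label{contact}
y+z+[h-\varepsilon,h+\varepsilon]v\ \text{ meets }\ (E-x)/t_i
\quad\text{for all }z\in L,\ |z|<\delta
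\end{equation}
and all large $i$. Here $\varepsilon$ is a multiple of $\varepsilon_0$, with a
factor depending only on $\Delta,L,v$ and $v'$.

\emph{Moving the base point.} Let $n_i$ be the first index with
$\rho_{n_i}\le t_i$. Along a subsequence,
$\beta_i=\rho_{n_i}/t_i\to\beta\in[s_*,1]$. Choose a rational
$\eta\in(0,\delta)$, a rational $M>0$, and an interval $I$ with rational
endpoints such that
\[ [h-2\varepsilon,h+2\varepsilon]\subset\beta I\subset
[h-3\varepsilon,h+3\varepsilon]. \]
For these data and some $n_0$, the corresponding set $\Gamma$ contains $\omega$.

Let $q$ and $N_i$ be given by the accessibility of $y$. We apply $(*)$ with
prefixes $w$ of an address of $q$. Letting $w$ grow and $U$ shrink slowly enough
with $i$, we obtain $\omega^i\in\Gamma\cap[\omega|N_i]$ with
\[ y_i:=(\pi(\omega^i)-x)/t_i\to y\qquad\text{and}\qquad L(\omega^i)\to L. \]
By (\ref{rates}), $\chi_2n_i=(1+o(1))|\log t_i|$, whereas
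$\chi_1N_i\ge(1-o(1))|\log t_i|$. So $n_i\le N_i$ for large $i$, and
$\rho_{n_i}$ has the same value for $\omega^i$ as for $\omega$.

\emph{A long contact.} After normalization by $z\mapsto(z-x)/t_i$, the segments
in the definition of $Z_{k,n_i}(\omega^i,v)$ become
\[ y_i+\beta_i(z'+Iv),\qquad z'\in L(\omega^i). \]
For large $i$, each such segment with $|z'|<\eta$ contains one of the segments
in (\ref{contact}). Hence $Z_{0,n_i}(\omega^i,v)\ge\eta$. Since
$\omega^i\in\Gamma$, it follows that $Z_{1,n_i}(\omega^i,v)\ge M$. The first
letter of $\omega^i$ is $\omega_1$, so in the limit $T'$ meets $y+z+\beta Iv$ for
all $z\in L$ with $|z|<\beta M$. As $M$ is arbitrary, every point of
$L+hv=z_0+L$ has distance at most $3\varepsilon$ from $T'$. Now let
$\varepsilon_0\to0$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}, first assertion]
Let $\omega$ be typical and $T=\lim(E-x)/t_i$. Fix a vector in $V$, and let $N_i$
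be the first index with $\lambda_{N_i}\le t_i$. By (\ref{rates}), the affine maps
\begin{equation}\label{psi}
\psi_i=(f_{\omega|N_i}-x)/t_i
\end{equation}
form a bounded sequence. Along a subsequence, they converge to a map $\psi$, and
$(E_{\omega_1}-x)/t_i$ converges to a set $T'\subset T$. All points of $\psi(E)$
are accessible, so $\psi(E)\subset L\cap T$. By Proposition \ref{dir} (i), the
projection of $\psi_i(E)$ along our vector contains an interval of length
$cs_*$. The same is true for $\psi(E)$, which therefore contains an open segment
$Y$.

Proposition \ref{fibre} with $z_0\in Y$ shows that $L\subset T'$. For
$z_0\in T\setminus L$, the unit vectors $v$ with $z_0\in Y+\R v$ form a nonempty
open set. Since there is no invariant open cone, $V$ is dense in the circle. So
Proposition \ref{fibre} applies again and gives $z_0+L\subset T'$. Thus
$T=T'=T+L$.
\end{Proof}

\section{Scenery and typical scales}
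The equality $T=T'$ in the last proof allows us to compare different points.

\begin{Proof}[Proof of Theorem \ref{main}, second assertion]
For typical $\omega$, the sets $E$ and $E_{\omega_1}$ have the same tangent sets
at $x$. These are the images under $A_{\omega_1}$ of the tangent sets of $E$ at
$\pi(\sigma\omega)$. Let $\mathcal C(\omega)$ be the family of closed sets
$C\subset\R$ such that $L+Cv$ is a tangent set at $x$ for one of the two unit
normals $v$ of $L$. This family is invariant under multiplication by nonzero
numbers, and $A_{\omega_1}$ changes $C$ only by such a factor. Hence
$\mathcal C(\omega)=\mathcal C(\sigma\omega)$ almost everywhere. Since
$\mathcal C$ is a measurable map into the space of compact subsets of a compact
metric space, it is almost everywhere constant by ergodicity.
\end{Proof}

If $X$ is not the whole circle, we have fewer directions at our disposal. We
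make up for this by using scales at which a long segment is accessible.

\begin{Proof}[Proof of Theorem \ref{scales}]
\emph{Central times.} Call $(\omega,v)$ central if $\Pi_v(E)$ contains the
interval $\Pi_v(x)+[-\frac c4,\frac c4]$. Choose $k$ with
$(r^*)^k\Delta\le\frac c4$. For each $v\in X$, the midpoint of an interval of
length $c$ in $\Pi_v(E)$ lies in $\Pi_v(E_w)$ for some $w\in J^k$. Then
$(\omega,v)$ is central for all $\omega\in[w]$. So the probability that $Kk$
successive points of an $S$-orbit are all non-central is at most $(1-p_*^k)^K$.

Call $N$ a central time if $S^N(\omega,v)$ is central. Let $\phi_K(\omega,v)$ be
the frequency of those $N$ for which $[N-K,N]$ contains no central time. By the
ergodic theorem it exists almost everywhere, and its integral tends to zero as
$K\to\infty$. Being monotone in $K$, it tends to zero almost everywhere. By
Fubini's theorem we can fix $v\in X$ such that $\phi_K(\omega,v)\to0$ and
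$v\notin L(\omega)$ for almost all $\omega$. Take a typical $\omega$ with these
properties. At a central time $N$,
\begin{equation}\label{central}
\Pi_v(E_{\omega|N}-x)\supset[-\tfrac c4\lambda_N,\tfrac c4\lambda_N].
\end{equation}

\emph{Long accessible segments.} Let $N(t)$ be the first index with
$\lambda_N\le t$. Let $\Theta_{m,K}$ be the set of $t$ for which
$[N(t)-m-K,N(t)-m]$ contains a central time. The complement of $\Theta_{m,K}$ has
upper density at most $\phi_K\log s_*/\log r^*$.

Let $t_i\to0$ in $\Theta_{m,K}$, with corresponding central times $N_i$. Then
$s_*(r^*)^{-m}\le\lambda_{N_i}/t_i\le s_*^{-m-K}$. Along a subsequence the maps
(\ref{psi}) converge, and by (\ref{central}) all $y\in L$ with
$|y|<\frac c4s_*(r^*)^{-m}$ are accessible. Fix two non-parallel vectors in $V$
and a radius $R$. If $m$ is large, depending on $R$ and $\omega$ but not on $K$,
the two strips in Proposition \ref{fibre} contain the closed ball $B(0,R)$. So
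every tangent set $T$ obtained along $\Theta_{m,K}$ agrees in $B(0,R)$ with the
fibred set $(T\cap B(0,R))+L$.

\emph{Conclusion.} Fix a metric on the space of closed sets containing $0$, and
let $d(t)$ be the distance of $(E-x)/t$ from the compact family of sets fibred
along $L$. Given $\varepsilon>0$, choose $R$ so that sets which agree in $B(0,R)$
have distance less than $\varepsilon/2$, and choose $m$ as above. For each $K$ we
then have $d(t)<\varepsilon$ for all small $t\in\Theta_{m,K}$. Letting
$K\to\infty$, we see that $\{t\,|\,d(t)\ge\varepsilon\}$ has density zero.
Finally, if $\tau_n$ decreases to zero fast enough, the union of the sets
$\{t<\tau_n\,|\,d(t)\ge1/n\}$ has density zero. Let $\Theta$ be its complement.
\end{Proof}

\section{Flat pieces}
Under the assumptions of Theorem \ref{flat}, all pieces in the window are flat,
and only their ends must be avoided. With overlaps there may be too many ends to
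count as in \cite{BK,KKR}. But most of them are hidden by other pieces, and the
remaining ones form a porous set. We fix a good vector $v$, with constant
$c\le1$.

\begin{Prop}\label{ends}
There are $C,\gamma>0$ with the following property. Let $0<s\le\ell$, let $P$ be
a union of sets $\Pi_v(E_w)$ with $\lambda_w\ge\ell$, and let $u$ be a word with
$\lambda_u\ge\ell$. Then
\[ \nu\{\omega\in[u]\,|\ \dist(\Pi_v(\pi\omega),\partial P)\le s\}
\le C(s/\ell)^\gamma\,\nu[u]. \]
\end{Prop}

\begin{Proof}
\emph{Porosity.} Put $\theta_0=\min\{1,\frac1{3\Delta}\}$ and
$\theta=\min\{\frac13,cs_*\theta_0\}$. We claim that each interval $I$ of length
$d\le\ell$ contains an open interval of length $\theta d$ which misses
$\partial P$. The set $P$ is closed, being a finite union. So the claim is clear
if the middle third of $I$ misses $P$. Otherwise the middle third meets the
projection of one of our pieces, and hence the projection of a subpiece $E_w$
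with $s_*\theta_0d\le\lambda_w\le\theta_0d$. Then $\Pi_v(E_w)$ lies in $I\cap P$
and contains an interval of length $\theta d$.

\emph{Measure estimate.} Choose $k$ with $(r^*)^k\Delta\le\theta c/4$, and let
$w$ be a word with $4s/(\theta c)<\lambda_w\le\ell$. The set $\Pi_v(E_w)$
contains an interval of length $c\lambda_w$, and therefore a point at distance
at least $\theta c\lambda_w/2$ from $\partial P$. This point lies in
$\Pi_v(E_{ww'})$ for some $w'\in J^k$. All of $\Pi_v(E_{ww'})$ then has distance
at least $\theta c\lambda_w/4>s$ from $\partial P$.

Now read $\omega\in[u]$ in blocks of $k$ letters, beginning at the first
$n\ge|u|$ with $\lambda_n\le\ell$. The above argument applies to at least
$\log(\ell/s)/(k|\log s_*|)-C'$ successive blocks, where $C'$ is a constant. Each
of them excludes the event in question with conditional probability at least
$p_*^k$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{flat}]
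In case (a), $\chi_1<\chi_2$ and $L$ is the horizontal axis. Choose $\tau>0$ with
$|s_j|\le|r_j|^{1+\tau}$ for all $j$. Fix $\eta>0$ with $2\eta<\chi_2-\chi_1$,
and in case (a) also with $2\eta(1+\tau)<\tau\chi_2$. We first consider addresses
with $v\notin L$.

\emph{Avoiding the ends.} For $u\in J^n$ let
$h_u(z)=\langle f_u^{-1}(z),v_u\rangle$. For an interval $I$ with rational
endpoints, let $P(u,I)$ be the union of the sets $\Pi_v(E_w)$ over all words $w$
with $\lambda_w\ge\rho_ue^{2\eta n}$ and $h_u(E_w)\subset I$. Write
$h_n=h_{\omega|n}$ and $\ell_n=\rho_ne^{2\eta n}$. By (\ref{rates}),
$\ell_n/\lambda_n$ tends to zero exponentially fast. Proposition \ref{ends} and
the Borel--Cantelli lemma show that almost surely, for every $I$ and all large
$n$,
\begin{equation}\label{far}
\dist(\Pi_v(x),\partial P(\omega|n,I))>\rho_ne^{\eta n}.
\end{equation}
Take $g\in L$ with $\Pi_v(g)=1$, and define coordinates by $z=x+a(z)g+b(z)v$. By
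(\ref{osel}), $\ell_n|A_{\omega|n}^{-1}g|\to0$. Hence
\begin{equation}\label{height}
h_n(z)=h_n(x)+b(z)/\rho_n+o(1)\qquad\text{if }|a(z)|=O(\ell_n).
\end{equation}
The numbers $h_n(x)$ are bounded since $f_{\omega|n}^{-1}(x)\in E$.

\emph{Flatness.} Let $z\in E$ with $|z-x|=O(\rho_n)$, and let $w$ be the longest
prefix of an address of $z$ with $\lambda_w\ge\ell_n$. Then
$\lambda_w\le\ell_n/s_*$. We claim that $\diam h_n(E_w)\to0$ as $n\to\infty$,
uniformly in $z$.

In case (a), let $r_w$ and $s_w$ be the diagonal entries of $A_w$. Since $v$ is
not horizontal, $|r_w|=O(\lambda_w)$. So the oscillation of $b$ on $E_w$ is
$O(|s_w|)=O(\ell_n^{1+\tau})=o(\rho_n)$, and the claim follows from
(\ref{height}).

In case (b), choose a word $w_0$ with $E_{w_0}\subset O$. By the Borel--Cantelli
lemma, almost surely for all large $n$ there is $k\in[n-2\sqrt n,n-\sqrt n]$ with
$\sigma^k\omega\in[w_0]$. The smaller singular value of $A_{\omega|k}$ is
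$\rho_k\lambda_k/\|A_{\omega|k}\|$. By (\ref{rates}), $f_{\omega|k}(O)$ therefore
contains a ball around $x$ whose radius is at least a fixed multiple of
$\rho_k\ge(r^*)^{-\sqrt n}\rho_n$. This ball contains $z$, and it meets no piece
of level $k$ other than $E_{\omega|k}$. Thus $w=(\omega|k)w'$. Since
$s_*^{|w'|}\le\lambda_w/\lambda_k\le\ell_n/(s_*\lambda_n)$, the length of $w'$ is
at least a fixed multiple of $n$. Hence
\[ \diam f_{\omega|n}^{-1}(E_w)\le s_*^{-2\sqrt n}(r^*)^{|w'|}\Delta\to0, \]
which proves the claim.

\emph{The fibres.} Let $T=\lim(E-x)/t_i$, and let $z_0=\lim(z_i-x)/t_i$ with
$z_i\in E$. Let $n=n_i$ be the first index with $\rho_n\le t_i$. By
(\ref{height}) we may assume that the numbers $h_n(z_i)$ converge. Let $I$ be an
interval with rational endpoints and length at most $\varepsilon$ which has their
limit in its interior. By flatness, $\Pi_v(z_i)\in P(\omega|n,I)$ for large $i$.
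This point is within $O(\rho_n)$ of $\Pi_v(x)$. So by (\ref{far}),
$P(\omega|n,I)$ contains the interval of radius $\rho_ne^{\eta n}$ around
$\Pi_v(x)$.

For each $\alpha\in\R$ and large $i$ we thus find $z_i'\in E$ with
$a(z_i')=\alpha t_i$ and $h_n(z_i')\in I$. By (\ref{height}),
$|b(z_i')-b(z_i)|\le(\varepsilon+o(1))t_i$. Since $\alpha$ and $\varepsilon$ are
arbitrary, $z_0+L\subset T$.

This settles (a). In case (b) we have proved the assertion on a set of positive
measure. By ergodicity, almost every $\omega$ has an iterate $\sigma^k\omega$ in
this set. As $w_0$ occurs infinitely often in $\omega$, the point $x$ lies in
$f_{\omega|k}(O)$, so that $E$ and $E_{\omega|k}$ agree near $x$. The tangent
sets at $x$ are therefore the images under $A_{\omega|k}$ of those at
$\pi(\sigma^k\omega)$.
\end{Proof}

Let us see why (b) covers \cite{KKR}. There the sets $E_j$ are disjoint, $E$ is
not contained in a line, and for almost every $\omega$ there is $n$ such that all
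subpieces of $E_{\omega|n}$ project along $L(\omega)^\perp$ onto intervals. So a
unit vector $v\in A_{\omega|n}^{-1}(L(\omega)^\perp)$ is good, and
$v\notin L(\sigma^n\omega)$. Almost surely $L(\sigma^n\omega)$ belongs to the
support of the distribution of $L$. Hence $v\notin L$ has positive probability.

\section{A carpet without fibre structure}
A carpet can be regarded as a device which reads two digit sequences at variable
speeds (cf.\ \cite{JK}). We choose its rules so that a typical point can be read
in two ways, once with flat and once with steep rectangles. On the other hand,
certain long runs of zeros will be unreadable. They play the part of the walls
in dependent percolation \cite{Ga,BS}. We need the following case of the General
Theorem of Basu and Sly \cite{BS}.

\begin{Prop}\label{BS}
There is an integer $H$ such that for each $q\in(0,\frac12)$ and all sufficiently
small $q'>0$ the following holds. Consider two independent i.i.d.\ sequences of
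letters $\mathsf W,\mathsf K,\mathsf N$ with probabilities $q',q,1-q-q'$. With
positive probability, both sequences can be cut into consecutive nonempty blocks
of length at most $H$ such that for every $i$, the two $i$-th blocks either
contain no $\mathsf W$, or are the single letters $\mathsf W$ and $\mathsf K$ in
some order.
\end{Prop}

\begin{Proof}
In the terminology of \cite{BS}, we declare $\mathsf K$ and $\mathsf N$ good. We
relate all pairs of good letters, and also $(\mathsf W,\mathsf K)$ and
$(\mathsf K,\mathsf W)$. The probability $S_0$ that a given letter is related to
a random one is $q$ for $\mathsf W$, $1$ for $\mathsf K$, and $1-q'$ for
$\mathsf N$. The General Theorem provides constants $\beta,\delta,m,R$ and a
large $L_0$. For a finite alphabet, its hypotheses are that a random letter is
good with probability at least $1-L_0^{-\delta}$, and that
$\mathbb P(S_0\le p)\le p^{m+1}L_0^{-\beta}$ for $0<p\le1-L_0^{-1}$. They hold if
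$q'$ is smaller than $L_0^{-1}$, $L_0^{-\delta}$ and $q^{m+1}L_0^{-\beta}$. Its
conclusion is that an $R$-embedding exists with positive probability. Such an
embedding cuts both sequences into blocks of length at most $H=3R^2$, so that
corresponding blocks are related single letters or consist of good letters.
\end{Proof}

\emph{Definition of the maps.} Put $D=4H$ and $B=5^{2H}$. We expand the first
coordinate in base $B$ and the second in base $5$. The largest digit of a base is
called \emph{top}, and digits other than $0$ and top are called \emph{inner}. Let
$\xi$ be a string of $k$ digits in base $B$, and $\zeta$ a string of $l$ digits
in base $5$, with $1\le k,l\le D$. The pair $(\xi,\zeta)$ is a \emph{symbol} of
shape $(k,l)$ if it obeys the following rule:
\begin{center}
\emph{if one string contains $0$, the other contains an inner digit.}
\end{center}
Let $J$ be the set of symbols. Reading $\xi$ and $\zeta$ as integers, we define
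\[ f_{(\xi,\zeta)}(z_1,z_2)=\Bigl(\frac{z_1+\xi}{B^k},\frac{z_2+\zeta}{5^l}\Bigr). \]
Concatenating the strings of an address gives expansions of the two coordinates
of its point. We say that the symbols \emph{supply} these digits. Any single
digit together with the digit $2$ is a symbol. Hence $E\subset[0,1]^2$ contains a
horizontal and a vertical segment of length one. Accordingly, $E_u$ contains a
horizontal and a vertical segment across the rectangle $R_u=f_u([0,1]^2)$.
\smallskip

\emph{Definition of the measure.} The digits $0$ and $1$ have type $\mathsf W$,
the digit $2$ has type $\mathsf K$, and all larger digits have type $\mathsf N$.
Choose $q$ such that $\varepsilon:=5Dq=8^{-2D^2}$, and $q'\le q$ according to
Proposition \ref{BS}. A random symbol is generated in three steps.
\begin{enumerate}
\item Choose the shape $(k,l)$. All shapes get positive probability, and $(1,D)$
gets so much that $2H\,\mathbb E(k)<\mathbb E(l)$.
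\item Choose the types of the $k+l$ digits independently, with the probabilities
of Proposition \ref{BS}.
\item If all types are $\mathsf N$, let all digits be top with probability
$1-q$. In every other case, choose uniformly among the symbols with the given
shape and types. Such symbols exist, since each type contains an inner digit.
\end{enumerate}
Every symbol has positive probability. This defines $\nu$, and
$\chi_1=2H\,\mathbb E(k)\log5<\mathbb E(l)\log5=\chi_2$. A symbol is called top if
all its digits are top. Given its shape, a random symbol fails to be top with
probability at most $2D(q+q')+q\le\varepsilon$. Moreover, the types of the digits
of the two coordinates of $x=\pi(\omega)$ form two independent i.i.d.\ sequences.
Indeed, this is true conditionally on the sequence of shapes, with a distribution
which does not depend on the shapes.

\begin{Prop}\label{axes}
For almost every $\omega$, all tangent sets at $x$ contain both coordinate axes.
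\end{Prop}

\begin{Proof}
By the law of large numbers, in each coordinate the first digit $2$ after
position $i$ occurs at position $i+o(i)$. So if a word $u$ supplies initial parts
of the two expansions of $x$, and a side of $R_u$ has length $s$, then the
corresponding coordinate of $x$ has distance $s^{1+o(1)}$ from both ends of this
side, as $s\to0$.

Let $\chi_1/\chi_2<\gamma<1$. For small $t$, choose $n$ so that the width of
$R_{\omega|n}$ is comparable to $t^\gamma$. Its height is
$t^{\gamma\chi_2/\chi_1+o(1)}=o(t)$. The horizontal segment in $E_{\omega|n}$
passes within $o(t)$ of $x$, and it extends by $t^{\gamma+o(1)}$ to both sides.
This gives the horizontal axis.

A pair of blocks in Proposition \ref{BS} is a symbol, whatever digits of the
given types are inserted. Its shape satisfies $l\le H$, and therefore
$B^{-k}\le(5^{-l})^2$. By ergodicity, almost every $\omega$ has an iterate under
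$\sigma$ whose type sequences can be cut as in Proposition \ref{BS}. So $x$ has a
second address $\omega'$, which supplies the same digits, such that the width of
$R_{\omega'|n}$ is at most a constant times the square of its height. Choose $n$
so that the height is comparable to $t^{2/3}$. Then the width is $O(t^{4/3})$,
and we obtain the vertical axis as before.
\end{Proof}

\begin{Prop}\label{runs}
For almost every $\omega$ and all large $m$, the following holds.
\begin{enumerate}
\item[(i)] For $i\le D2^m$, fewer than $m/(2D^2)$ of the symbols
$\omega_i,\dots,\omega_{i+m-1}$ fail to be top.
\item[(ii)] There is an integer $a\in[2^m,2^{m+1})$ such that the digits of $x_1$
at the positions in $(a-m,a+m]$, and the digits of $x_2$ at the positions in
$(2Ha-m,2Ha+m]$, are all top.
\end{enumerate}
\end{Prop}

\begin{Proof}
The probability that (i) fails is at most
$D2^m\cdot2^m\varepsilon^{m/(2D^2)}=D2^{-m}$.

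For (ii) we condition on the sequence of shapes. For a given $a$, the digits in
question are supplied by at most $4m$ symbols. All of them are top with
probability at least $(1-\varepsilon)^{4m}\ge2^{-m/2}$. Each symbol is involved
for at most $2(2m+D)$ values of $a$. So we can select at least
$2^m/(8m(2m+D))$ values of $a$ with disjoint sets of symbols. By independence,
(ii) fails with probability at most $\exp(-2^{m/2}/(8m(2m+D)))$. Both bounds are
summable, and the Borel--Cantelli lemma applies.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{example}]
It remains to find the hole. Let $m$ be large, take $a$ from Proposition
\ref{runs}, and put $t=B^{-a}=5^{-2Ha}$. Truncate the expansion of $x_1$ after
position $a$ and that of $x_2$ after position $2Ha$, and add $t$ to both numbers.
The resulting point $\hat x$ satisfies $|\hat x-x|\le2\cdot5^{-m}t$. In each
coordinate, the addition raises the last non-top digit by one and turns all later
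digits into zeros. In particular, $\hat x_1$ has zeros at the positions in
$(a-m,a]$, and $\hat x_2$ has zeros at the positions in $(2Ha-m,2Ha]$. We claim
that
\begin{equation}\label{hole}
E\cap\bigl(\hat x+(0,t)^2\bigr)=\emptyset.
\end{equation}

Suppose that a point $z$ of this square has an address $\omega'$. Every expansion
of $z_1$ begins with the first $a$ digits of $\hat x_1$, and every expansion of
$z_2$ begins with the first $2Ha$ digits of $\hat x_2$. Let $n$ be the largest
integer such that $\omega'|n$ supplies at most $a$ digits to $z_1$ and at most
$2Ha$ digits to $z_2$. In one of the coordinates, $\omega'|n$ falls short of this
bound by less than $D$ digits. To that coordinate, the last
$s=\lfloor m/D\rfloor-1$ symbols of $\omega'|n$ supply only zeros. By our rule,
each of them supplies an inner digit to the other coordinate.

So one coordinate of $\hat x$ has $s$ inner digits within $m$ consecutive
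positions, none of which exceeds $2Ha<D2^m$. With at most one exception, these
are also digits of $x$. They are supplied by at most $m$ consecutive symbols of
$\omega$, and at least $(s-1)/D\ge m/(2D^2)$ of these symbols are not top. This
contradicts Proposition \ref{runs} (i), and (\ref{hole}) is proved.

Now let $m\to\infty$ along a subsequence for which $(E-x)/t$ converges. Since
$(\hat x-x)/t\to0$, the limit is disjoint from $(0,1)^2$. By Proposition
\ref{axes} it contains both axes.
\end{Proof}

\end{document}
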